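# Exact error curves of kernel moment estimators at every sampling frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li found the exact asymptotic error of tensor-product kernel ridge regression (KRR) for the $r$-th moment function of a random curve observed at $m$ random points. For $r\ge2$ their theorem requires $m\to\infty$. We find the exact error for every $m\ge r$; it contains $r-1$ further variance terms, which dominate for sparse data. The formula holds for analytic spectral algorithms, holds in expectation, and needs no smoothness of the process. For KRR with noisy data and fixed $m$, under an arbitrarily weak source condition, it holds for every vanishing regularization parameter that gives a consistent estimator. For unbounded $m$ it covers all parameters at which the predicted error vanishes, up to a factor $(\log\log m)^r$.

## 1. Setting and previous results

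Fix $r\ge1$ and a probability space $(I,\rho)$. We observe
$$y_{ij}=X_i(t_{ij})+\varepsilon_{ij},\qquad i\le n,\quad j\le m,\qquad m\ge r .$$
The $X_i$ are independent copies of a jointly measurable random function $X$. The design $\mathcal T=(t_{ij})$ is i.i.d. from $\rho$. The errors are independent and centered, with variance $\sigma^2$. These three families are independent. The target is $\mu=\mathbb E X^{\otimes r}$. Integrals over powers of $I$ use product measure.

A *site* is a pair $(i,j)$. A *block* $S=(S_1,\dots,S_r)$ is an ordered tuple of distinct sites on one curve. Let $t_S\in I^r$ be its design points and $Y_S$ the product of its observations. Write $\operatorname{Av}_S$ for the average over all $n(m)_r$ blocks, where $(m)_q=m(m-1)\cdots(m-q+1)$.

Let $k(x,x')=\sum_j\lambda_je_j(x)e_j(x')$ be a Mercer kernel, normalized so that $k(x,x)\le1$. For a multi-index $\mathbf i$ put $\Lambda_{\mathbf i}=\prod_\alpha\lambda_{i_\alpha}$ and $e_{\mathbf i}=\bigotimes_\alpha e_{i_\alpha}$. Let $\mathcal H$ be the RKHS of $k^{\otimes r}$, with feature map $K_t$. Define
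$$T=\int K_t\otimes K_t,\qquad \hat T=\operatorname{Av}_S K_{t_S}\otimes K_{t_S},\qquad \hat\mu=g_\lambda(\hat T)\operatorname{Av}_S Y_SK_{t_S}.$$
KRR is the case $g_\lambda(x)=(x+\lambda)^{-1}$. We also view $T$ as an operator on $L^2$, and use $\|f\|_{L^2}=\|T^{1/2}f\|_{\mathcal H}$. Set
$$\mathrm{MSE}=\mathbb E\big[\|\hat\mu-\mu\|_{L^2}^2\mid\mathcal T\big],\qquad L=\log(1/\lambda).$$

**Best previous results.** Ding and Li [1, Theorem 1] prove for KRR that $\mathrm{MSE}=(1+o_{\mathbb P}(1))R_{\rm DL}$, where
$$R_{\rm DL}=B^2+\frac{V_{\rm curve}}n+\frac{V_{\rm point}+\sigma^2V_{\rm noise}}{nm}.$$
They assume condition (K) below, source smoothness above $1/\beta$ for three moment kernels, a lower bound on the spectral tail of $\mu$, and
$$\lambda\gtrsim(nm)^{-\theta}\ \text{ for some }\theta<\beta,\qquad L^{r-1}=o(m).$$
They leave spectral algorithms open and do not prove an unconditional version.

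For ordinary regression ($r=m=1$), Li, Gan, Shi and Lin [2] obtain the exact error of analytic spectral algorithms for $\lambda\gtrsim n^{-\theta}$, $\theta<\beta$. They also give a nearly constant lower bound in the interpolating regime.

For covariance estimation with bounded $m$, rates are known [3, 4, 5]. In particular, Chang and Hu [5] identify a second-order variance term carrying a logarithm in their bound for a series estimator. These works give orders of magnitude, not asymptotic equivalents.

## 2. New results

We use three assumptions.

**(K)** $\lambda_j\asymp j^{-\beta}$ with $\beta>1$, and $\sum_{\lambda_j\ge y}e_j(x)^2\le M\,\#\{j:\lambda_j\ge y\}$ for all $x\in I$ and $y>0$.

**(M)** $\mathbb E[Y_S^2\mid t_S]\le C$ a.s., and $X$ lies a.s. in the $L^2$-closed span of the $e_j$.

**(F)** For fixed $c_0\in(0,1)$ and $\vartheta\in(0,\pi/2)$, the function $g_\lambda$ is holomorphic near
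$$\Omega_\lambda=\{|z|\le c_0\lambda\}\cup\{|z|\le3/2,\ |\arg z|\le\vartheta\},$$
and $|g_\lambda(z)|\le C/(|z|+\lambda)$ on $\Omega_\lambda$. On $[0,1]$ the function $\chi_\lambda(x)=xg_\lambda(x)$ is real and satisfies $|1-\chi_\lambda(x)|\le C\lambda/(x+\lambda)$.

Condition (K) is Assumptions 1–2 of [1]. Condition (M) follows from Assumption 4 of [1]. It also holds whenever $(e_j)$ is complete and $\sup_t\mathbb EX(t)^{2r}<\infty$. Condition (F) follows from the analytic filter assumption of [2], which covers KRR, iterated ridge, gradient flow and gradient descent.

For $0\le q\le r$, $u\in I^q$, $w\in I^{r-q}$ and $\mathbf j\in\mathbb N^{r-q}$, let
$$F_q(u,w)=\prod_{\alpha\le q}\big(X(u_\alpha)+\varepsilon_\alpha\big)\prod_{\alpha\le r-q}X(w_\alpha)-\mu(u,w),\qquad c_{q,\mathbf j}(u)=\mathbb E\langle F_q(u,\cdot),e_{\mathbf j}\rangle_{L^2}^2,$$
where the $\varepsilon_\alpha$ are independent errors. The variance caused by $q$ shared observations is
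$$V_q=\binom rq\sum_{\mathbf i\in\mathbb N^q}\sum_{\mathbf j\in\mathbb N^{r-q}}\chi_\lambda(\Lambda_{\mathbf i}\Lambda_{\mathbf j})^2\int c_{q,\mathbf j}\,e_{\mathbf i}^2 .$$
Our deterministic equivalent is
$$\boxed{R=B^2+\sum_{q=0}^r\frac{V_q}{n\,(m)_q}},\qquad B=\|\mu-\chi_\lambda(T)\mu\|_{L^2}.$$
For KRR, $V_0=V_{\rm curve}$ and $V_1=V_{\rm point}+\sigma^2V_{\rm noise}$. Finally, put
$$\delta=\frac{\lambda^{-1/\beta}}{nm}\Big(1+\frac Lm\Big)^{r-1},\qquad \tau=\mathbb E\|F_0\|_{L^2}^2,\qquad v=\frac\tau n+\delta .$$

Call the model *nondegenerate* if one of the following holds:

- $\sigma>0$ and $\mathbb E\|X\|_{L^2}^2>0$;
- $\tau>0$ and $\liminf_{y\downarrow0}y^{1/\beta}\sum_{\lambda_j\ge y}e_j(x)^2>0$ for a.e. $x$.

These cover the noisy and noiseless settings of [1], respectively.

**Theorem 1.** Assume (K), (M) and (F). Let $n\ge1$, $m\ge r$ and $\lambda\to0$ vary so that one of the following holds:

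- **(a)** $\delta\,(\log\log 16m)^r\to0$, and $\mu\in\operatorname{Ran}T^{s/2}$ in $L^2$ for some $s>0$;
- **(b)** $\delta\,(\log L)^r\to0$.

Then $R\le B^2+Cv$ and $\mathbb E|\mathrm{MSE}-R|=o(B^2+v)$. If the model is nondegenerate, then $V_q\asymp\lambda^{-1/\beta}L^{q-1}$ for $q\ge1$, $R\asymp B^2+v$, and
$$\mathbb E\Big|\frac{\mathrm{MSE}}R-1\Big|\to0 .$$
In particular, $\mathrm{MSE}=(1+o_{\mathbb P}(1))R$ and $\mathbb E\|\hat\mu-\mu\|_{L^2}^2\sim R$.

The condition $\lambda\gtrsim(nm)^{-\theta}$ with $\theta<\beta$ implies (b). So Theorem 1 contains the main theorem of [1] and removes its restriction on $m$ and all its source conditions. It also enlarges the range of $\lambda$, and supplies the spectral and unconditional versions.

It further shows exactly when the shorter formula of [1] is correct.

**Corollary 2.** In the nondegenerate setting of Theorem 1, consider KRR with $r\ge2$ and $B^2=O(v)$. Then $R_{\rm DL}/R\to1$ if and only if $L/m\to0$. For fixed $m$, $R_{\rm DL}$ underestimates the variance by a factor of order $L^{r-1}$.

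For fixed $m$, our range of $\lambda$ is the entire range of consistency.

**Theorem 3.** Assume (K), (M), $\sigma>0$, and $\mu\in\operatorname{Ran}T^{s/2}$ for some $s>0$. Fix $m\ge r$, and let $n\to\infty$ and $\lambda\to0$. For KRR, $\mathrm{MSE}\to0$ in probability if and only if $\delta\to0$, that is,
$$\lambda\,\big(n/\log^{r-1}n\big)^\beta\to\infty .$$
In that case $\mathrm{MSE}/R\to1$ in $L^1$.

Even for $r=m=1$, this closes the gap for KRR between the two regimes treated in [2].

Under a local Weyl law the variance has a closed form.

**Theorem 4.** Assume (K), (M), (F), and $\chi_\lambda(x)=\chi(x/\lambda)$ for a fixed $\chi$. Suppose that for some bounded $\varpi$ and every bounded measurable $f$,
$$y^{-1}\sum_{\lambda_j\ge y^{-\beta}}\int fe_j^2\to\int f\varpi\qquad(y\to\infty).$$
Then as $\lambda\to0$ we have $V_0\to\tau$, and for $1\le q\le r$,
$$\frac{V_q}{\lambda^{-1/\beta}L^{q-1}}\to\binom rq\frac{\int_0^\infty\chi(y^{-\beta})^2dy}{\beta^{q-1}(q-1)!}\sum_{\mathbf j}\Lambda_{\mathbf j}^{1/\beta}\int c_{q,\mathbf j}\,\varpi^{\otimes q}.$$

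For example, $k(x,x')=\min(x,x')$ on $[0,1]$ with uniform design has $\beta=2$ and $\varpi=1/\pi$. For KRR with $r=2$, $\sigma>0$ and fixed $m$, this gives
$$R-B^2\sim\frac{\lambda^{-1/2}\log(1/\lambda)}{8\pi\,n\,m(m-1)}\;\mathbb E\operatorname{Var}(y_{11}y_{12}\mid\mathcal T).$$

**What remains open.** In the nondegenerate case, $R\to0$ forces $\delta\to0$. I do not know whether the iterated logarithms in (a) and (b) can be removed in general.

**Method.** The proof in [1] makes the normalized fluctuation of $\hat T$ small in operator norm, which costs logarithmic factors. We show instead that it is small on random vectors of low degree in the design, and that it has few exceptional eigenvalues. We use the Hoeffding–Efron–Stein decomposition [6], the contour argument of [2], the overlap expansion of [1], and the monotonicity idea of [7].

Constants $c,C$ may depend on $r$, the kernel, the filter family, $\sigma$ and the law of $X$. They never depend on $n,m,\lambda$ or the auxiliary parameters below. In Sections 3–6, $\lambda$ and $\delta$ are sufficiently small. Unmarked vector norms are those of $\mathcal H$, complexified when needed, and $\|x\|_{\mathbb P}^2=\mathbb E\|x\|^2$.

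## 3. Effective dimensions and second moments

**Lemma 5.** Let $G_1,\dots,G_q$ be distribution functions of measures on $[1,\infty)$, with $G_\alpha(y)\le Cy$. Let $G$ be the distribution function of their multiplicative convolution. Then $G(y)\le C'y\log^{q-1}(ey)$. The lower (upper) limit of $(q-1)!\,G(y)/(y\log^{q-1}y)$ is at least (at most) the product of the lower (upper) limits of $G_\alpha(y)/y$.

*Proof.* This is standard partial summation. Induct on $q$, writing $G(y)=\int_{[1,y]}\tilde G(y/x)\,dG_q(x)$, where $\tilde G$ belongs to the first $q-1$ measures. For fixed $y_0$, the range $y/x\le y_0$ contributes $O(y)$. Elsewhere the induction hypothesis compares $\tilde G(y/x)$ with a constant times $yf(x)$, where $f(x)=x^{-1}\log^{q-2}(y/x)$.

Since $f$ decreases, a bound $G_q(x)\le\gamma x+O(1)$ and integration by parts give
$$\int f\,dG_q\le\gamma\int_1^yf(x)\,dx+O(f(1))=\frac{\gamma\log^{q-1}y}{q-1}+O(\log^{q-2}y).$$
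The lower bound is proved in the same way. ∎

Apply this to unit masses at the points $\lambda_j^{-1/\beta}$. For $q\geq1$ and large $y$,
$$\#\{\mathbf i\in\mathbb N^q:\Lambda_{\mathbf i}\ge y^{-\beta}\}\asymp y\log^{q-1}y.\tag{1}$$
Dyadic summation, using $\beta>1$, then gives for all $a>0$
$$N_q(a):=\sum_{\mathbf i\in\mathbb N^q}\frac{\Lambda_{\mathbf i}}{\Lambda_{\mathbf i}+a}\le Ca^{-1/\beta}\log^{q-1}(e+1/a).$$
Put $N_0=d_0=1$, $d_q=\lambda^{-1/\beta}L^{q-1}$ for $q\ge1$, and $\delta_a=(\lambda/a)^{1/\beta}\delta$. From now on $a\ge c_0\lambda$. Since $(m)_q\asymp m^q$ for $q\le r\le m$,
$$\sum_{q=1}^r\frac{d_q}{n(m)_q}\asymp\delta,\qquad\sum_{q=1}^r\frac{N_q(a)}{n(m)_q}\le C\delta_a.\tag{2}$$

Let $\phi_a(t)=(T+a)^{-1/2}K_t$. Split the coordinates of $t$ in any way into $u\in I^q$ and $w\in I^{r-q}$. For every $u$,
$$\int|\langle x,\phi_a(u,w)\rangle|^2dw\le M^qN_q(a)\|x\|^2,\qquad\Big\|\int h(w)\phi_a(u,w)\,dw\Big\|^2\le M^qN_q(a)\|h\|_{L^2}^2.\tag{3}$$
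The two statements are dual, so it suffices to prove the first. Expand $x$ in the orthonormal basis $\Lambda_{\mathbf i}^{1/2}e_{\mathbf i}$ of $\mathcal H$. Orthogonality in $w$, Cauchy–Schwarz and $\lambda_1\le1$ bound the integral by
$$\|x\|^2\sum_{\mathbf i\in\mathbb N^q}\frac{\Lambda_{\mathbf i}}{\Lambda_{\mathbf i}+a}e_{\mathbf i}(u)^2 .$$
By (K) and Abel summation, $\sum_jf(\lambda_j)e_j^2\le M\sum_jf(\lambda_j)$ pointwise for nondecreasing $f\ge0$. Applying this in each coordinate proves (3).

Define
$$\eta_a=\operatorname{Av}_S\big(Y_S-\mu(t_S)\big)\phi_a(t_S),\qquad\zeta_a(h)=\operatorname{Av}_Sh(t_S)\phi_a(t_S)-\int h\phi_a .$$

**Lemma 6.** $\|\eta_a\|_{\mathbb P}^2\le\tau/n+C\delta_a$ and $\|\zeta_a(h)\|_{\mathbb P}^2\le C\delta_a\|h\|_{L^2}^2$.

*Proof.* Let $Z_S$ be $Y_S-\mu(t_S)$ or $h(t_S)$, and expand the variance over pairs $(S,S')$. Pairs sharing exactly $q\ge1$ sites form a fraction $O(1/(nm^q))$ of all pairs.

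For such a pair, condition on the curves, the errors and the shared design points. The vectors $Z_S\phi_a(t_S)$ and $Z_{S'}\phi_a(t_{S'})$ become independent. By (3) and Cauchy–Schwarz, their expected inner product has modulus at most $M^qN_q(a)\mathbb E|Z_S|^2$. Centering only decreases its real part. By (2), these pairs contribute at most $C\delta_a\mathbb E|Z_S|^2$.

Disjoint pairs contribute nothing for $\zeta_a$. For $\eta_a$ they contribute only when they lie on the same curve. Such pairs form a fraction at most $1/n$, and each contributes $\mathbb E\|\int F_0\phi_a\|^2\le\tau$. ∎

## 4. The empirical operator on low-degree vectors

Put
$$\bar T_a=T(T+a)^{-1},\qquad\Delta_a=\operatorname{Av}_S\phi_a(t_S)\otimes\phi_a(t_S)-\bar T_a .$$
Then $I+\Delta_a=(T+a)^{-1/2}(\hat T+a)(T+a)^{-1/2}$.

Let $\mathbb E_\iota$ integrate out the design point at site $\iota$, keeping all curves and errors fixed. A square-integrable random vector has the orthogonal decomposition [6]
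$$x=\sum_Ux_U,\qquad x_U=\prod_{\iota\in U}(1-\mathbb E_\iota)\prod_{\iota\notin U}\mathbb E_\iota\,x,$$
where $U$ ranges over sets of sites. Let $\mathcal P_d$ consist of the vectors with $x_U=0$ for $|U|>d$. Equivalently, these are sums of terms that each depend on at most $d$ design points. Deterministic bounded operators preserve $\mathcal P_d$, and $\eta_a,\zeta_a(h)\in\mathcal P_r$.

**Lemma 7.** Let $p\ge1$ be an integer with $p^r\delta_a\le1$. If $x\in\mathcal P_{rp}$, then $\Delta_ax\in\mathcal P_{r(p+1)}$ and
$$\|\Delta_ax\|_{\mathbb P}^2\le Cp^r\delta_a\|x\|_{\mathbb P}^2 .$$

*Proof.* The degree assertion is clear. Put $d=r(p+1)$ and $\epsilon^2=p^r\delta_a$. It suffices to show that $|\mathbb E\langle\Delta_ax,x'\rangle|\le C\epsilon$ for all $x,x'\in\mathcal P_d$ with $\|x\|_{\mathbb P}=\|x'\|_{\mathbb P}=1$.

For a block $S$ and $A\subseteq\{1,\dots,r\}$, let $S_A=\{S_\alpha:\alpha\in A\}$ and
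$$x^{S,A}=\sum_{U:\,U\cap S=S_A}x_U .$$
Then $x=\sum_Ax^{S,A}$, and $x^{S,A}$ does not depend on the design points in $S\setminus S_A$.

Suppose $|A|=q\ge1$. A given $U$ with $|U|\le d$ contains $S_A$ for a fraction at most $d^q/(n(m)_q)$ of the blocks. Integrating over the points in $S\setminus S_A$ with (3), and then using (2), we obtain
$$\operatorname{Av}_S\mathbb E|\langle x^{S,A},\phi_a(t_S)\rangle|^2\le M^qN_q(a)\operatorname{Av}_S\|x^{S,A}\|_{\mathbb P}^2\le\frac{M^qN_q(a)\,d^q}{n(m)_q}\le C\epsilon^2 .$$
For $A=\emptyset$ the left side is at most $1$. The same bounds hold for $x'$.

By Cauchy–Schwarz, only the term with both sets empty can exceed $O(\epsilon)$. Hence
$$\mathbb E\langle(\Delta_a+\bar T_a)x,x'\rangle=\operatorname{Av}_S\mathbb E\langle\bar T_ax^{S,\emptyset},x'^{S,\emptyset}\rangle+O(\epsilon)=\sum_U(1-p_U)\,\mathbb E\langle\bar T_ax_U,x'_U\rangle+O(\epsilon).$$
Here $p_U\le rd/(nm)$ is the fraction of blocks meeting $U$. Since $\|\bar T_a\|\le N_1(a)$, the last sum differs from $\mathbb E\langle\bar T_ax,x'\rangle$ by at most $rdN_1(a)/(nm)\le C\epsilon^2$. ∎

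Let $W_a=(I+\Delta_a)^{-1}$. For $\kappa\ge1$, let $J(\kappa)$ be the number of eigenvalues of $W_a$ exceeding $2\kappa$, and let $\Theta(\kappa)\ge2\kappa J(\kappa)$ be their sum.

**Lemma 8.** We have $\mathbb E\|\Delta_a\|_{\rm HS}^2\le C\delta_aN_r(a)$. For $\ell\ge1$ and $\kappa=\ell^{2r\beta}$,
$$\mathbb E\,\Theta(\kappa)\le CN_r(a)\,\delta_a^2\,e^{-c\ell^2}.$$

*Proof.* Let $b\ge a$. We have $\Delta_b(\Lambda_{\mathbf i}^{1/2}e_{\mathbf i})=\zeta_b(h)$ with $h=(\Lambda_{\mathbf i}/(\Lambda_{\mathbf i}+b))^{1/2}e_{\mathbf i}$. Apply Lemma 6, then apply Lemma 7 $p-1$ times, and sum over $\mathbf i$. If $p^r\delta_b\le1$, this gives
$$\mathbb E\|\Delta_b^p\|_{\rm HS}^2\le(Cp^r\delta_b)^pN_r(b).\tag{4}$$
The case $p=1$, $b=a$ is the first claim.

Now take any $\kappa\ge1$ and $b=\kappa a$. Let $x\ne0$ lie in the span of the eigenvectors counted by $J(\kappa)$, and put $f=(T+a)^{-1/2}x$. Then
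$$\langle f,(\hat T+b)f\rangle\le\kappa\langle f,(\hat T+a)f\rangle<\tfrac12\langle f,(T+a)f\rangle\le\tfrac12\langle f,(T+b)f\rangle .$$
By the min–max principle, $\Delta_b$ has at least $J(\kappa)$ eigenvalues below $-1/2$. So $J(\kappa)\le4^p\|\Delta_b^p\|_{\rm HS}^2$. Choose $p=\lfloor c\delta_b^{-1/r}\rfloor$ in (4), with $c$ small. Since $\delta_b=\kappa^{-1/\beta}\delta_a$,
$$\mathbb EJ(\kappa)\le CN_r(a)\exp\big(-c\kappa^{1/(r\beta)}\delta_a^{-1/r}\big).$$
Finally, $\Theta(\kappa)\le\sum_{l\ge0}2^{l+2}\kappa J(2^l\kappa)$. For $\kappa=\ell^{2r\beta}$, the exponent in the $l$-th term contains the product of $2^{l/(r\beta)}$, $\ell^2$ and $\delta_a^{-1/r}$. Each factor is at least $1$, so their product is at least a third of their sum. Summing over $l$ proves the claim. ∎

## 5. Linearization

Let $\xi=\operatorname{Av}_S(Y_S-\mu(t_S))K_{t_S}$.

**Proposition 9.** Under (a) or (b),
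$$\mathbb E\|\hat\mu-\chi_\lambda(T)\mu-g_\lambda(T)\xi\|_{L^2}^2=o(v).$$

*Proof.* We first treat ridge regression with a complex parameter $z\in-\partial\Omega_\lambda$. Put $a=|z|\in[c_0\lambda,3/2]$. The shape of the contour gives $|x+z|\ge c(x+a)$ for $x\in[0,1]$, an interval containing the spectra of $T$ and $\hat T$. Define
$$\hat\mu_z=(\hat T+z)^{-1}\operatorname{Av}_SY_SK_{t_S},\qquad\mu_z=(T+z)^{-1}\int\mu(t)K_t,\qquad h_z=\mu-\mu_z,$$
$$D=(T+a)(T+z)^{-1},\qquad W=(T+a)^{1/2}(\hat T+z)^{-1}(T+a)^{1/2}.$$
Abbreviate $\Delta=\Delta_a$, $\eta=\eta_a$ and $\zeta=\zeta_a(h_z)$.

Since $z\mu_z=\int h_z(t)K_t$, we have $(T+a)^{1/2}(\hat\mu_z-\mu_z)=W(\eta+\zeta)$. Therefore $\mathcal E_z=\hat\mu_z-\mu_z-(T+z)^{-1}\xi$ satisfies
$$\|\mathcal E_z\|_{L^2}\le\|(W-D)\eta\|+\|W\zeta\|.\tag{5}$$
Both $D$ and $(\hat T+a)(\hat T+z)^{-1}$ have norm at most $C$. The polar decomposition of $(\hat T+a)^{-1/2}(T+a)^{1/2}$ thus gives
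$$W=W_a^{1/2}QW_a^{1/2},\qquad\|Q\|\le C.\tag{6}$$

*Step 1: the bound off an exceptional subspace.* Take $\ell\ge2$ and $\kappa=\ell^{2r\beta}$, and write $J=J(\kappa)$, $\Theta=\Theta(\kappa)$. Let $P$ be the spectral projection of $W_a$ onto $[0,2\kappa]$. Let $\Pi$ be the orthogonal projection onto the range of $W-PWP$. Then $\Pi$ depends only on the design and, by (6),
$$\operatorname{rank}\Pi\le2J,\qquad\|(I-\Pi)W\|\le\|PWP\|\le C\kappa.\tag{7}$$

Suppose $\delta(\log\ell)^r\to0$, and let $p=\lceil\log_2\kappa\rceil$. Iterating $W=D-W\Delta D$ gives
$$W-D=\sum_{l=1}^{p-1}D(-\Delta D)^l+W(-\Delta D)^p .$$
Since $p^r\delta_a\to0$ uniformly in $z$, Lemma 7 gives, for $x\in\mathcal P_r$ and $1\le l\le p$,
$$\|(\Delta D)^lx\|_{\mathbb P}\le C\sqrt{\delta_a}\,2^{-l}\|x\|_{\mathbb P}.$$
Indeed, the first factor $\Delta D$ costs $C\sqrt{\delta_a}$, and each later one costs at most $1/2$. Using (7) and $\kappa2^{-p}\le1$, we conclude that
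$$\|(I-\Pi)(W-D)x\|_{\mathbb P}^2\le C\delta_a\|x\|_{\mathbb P}^2\qquad(x\in\mathcal P_r).\tag{8}$$

*Step 2: the exceptional subspace for $\ell=L$.* By Lemma 8 and $N_r(a)\le1/a$,
$$\mathbb P(\Pi\ne0)\le C\lambda^{-1}\delta_a^2e^{-cL^2}.$$
We always have $\|W\|\le C/\lambda$, $\|\phi_a\|^2\le C/\lambda$ and $\|h_z\|_\infty\le C/\lambda$. With (M), this gives $\mathbb E[\|x\|^2\mid\mathcal T]\le C\lambda^{-3}$ for $x\in\{\eta,\zeta\}$. For these two vectors,
$$\|\Pi Wx\|_{\mathbb P}^2+\|\Pi Dx\|_{\mathbb P}^2\le C\lambda^{-6}e^{-cL^2}\delta_a^2\le C\delta_a^2.\tag{9}$$

*Step 3: the exceptional subspace for $\ell=\log16m$.* Here $\Pi$ need not vanish with high probability, so we use its small rank. Given $\mathcal T$, the curves make independent centered contributions to $\eta$. Jensen's inequality within each curve and (M) give, for all $f$,
$$\mathbb E\big[|\langle f,\eta\rangle|^2\mid\mathcal T\big]\le\frac Cn\operatorname{Av}_S|\langle f,\phi_a(t_S)\rangle|^2\le\frac Cn\langle f,W_a^{-1}f\rangle .$$
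By (6) and (7),
$$\|\Pi WW_a^{-1/2}\|_{\rm HS}^2\le C\operatorname{tr}(\Pi W_a)\le C(\Theta+4\kappa J)\le C\Theta,$$
$$\|\Pi DW_a^{-1/2}\|_{\rm HS}^2=\operatorname{tr}\big(\Pi D(I+\Delta)D^*\big)\le C\big(J+\sqrt J\,\|\Delta\|_{\rm HS}\big).$$
Take expectations, using Cauchy–Schwarz and Lemma 8. Since $N_r(a)/n\le Cm^r\delta_a$ by (2),
$$\|\Pi(W-D)\eta\|_{\mathbb P}^2\le\frac CnN_r(a)\,\delta_a\,e^{-c\ell^2}\le Cm^re^{-c\log^2(16m)}\delta_a^2\le C\delta_a^2.\tag{10}$$

*Step 4: combining the bounds.* In case (b), use (8) and (9) with $\ell=L$ for both $\eta$ and $\zeta$. In case (a), use (8) and (10) with $\ell=\log16m$ for $\eta$, and use (7) and (9) with $\ell=L$ for $\zeta$. Together with (5) and Lemma 6, this gives
$$\mathbb E\|\mathcal E_z\|_{L^2}^2\le C\delta_a\big(v+\omega^2\|h_z\|_{L^2}^2\big),\tag{11}$$
where $\omega=L^{2r\beta}$ in case (a) and $\omega=1$ in case (b).

Moreover, $\|h_z\|_{L^2}\le C\psi(a)$, where $\psi(a)=\|a(T+a)^{-1}\mu\|_{L^2}$. The function $\psi$ is bounded and nondecreasing, and $\psi(0+)=0$ by (M). In case (a), $\psi(a)\le Ca^{\min(s,2)/2}$.

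*Step 5: integration over the contour.* Cauchy's formula and (F) give $g_\lambda(x)=\int(x+z)^{-1}\nu(dz)$ on $[0,1]$. Here $\nu$ is a complex measure on $-\partial\Omega_\lambda$ with $|\nu|(dz)\le C|dz|/|z|$. In particular, $\int(\lambda/|z|)^\gamma|\nu|(dz)\le C_\gamma$ for each $\gamma>0$.

The remainder in the proposition equals $\int\mathcal E_z\,\nu(dz)$. Apply Minkowski's inequality and (11), splitting the integral at $|z|=\sqrt\lambda$. The root mean square of the remainder is at most
$$C\sqrt\delta\,\Big(\sqrt v+\omega\psi(\sqrt\lambda)+\omega\lambda^{1/(8\beta)}\Big).$$
The last two terms in the bracket tend to zero in both cases. Since $\delta\to0$ and $\delta\le v$, the bound is $o(\sqrt v)$. ∎

## 6. The variance of the linear term

Let $\hat V=\mathbb E[\|g_\lambda(T)\xi\|_{L^2}^2\mid\mathcal T]$.

**Proposition 10.** We have $V_0\le C\tau$ and $V_q\le Cd_q$. If $\lambda\to0$ and $\delta\to0$, then
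$$\mathbb E\Big|\hat V-\sum_{q=0}^r\frac{V_q}{n(m)_q}\Big|=o(v).$$

*Proof.* Put
$$\Psi(t,t')=\langle g_\lambda(T)K_t,g_\lambda(T)K_{t'}\rangle_{L^2}=\sum_{\mathbf i}\chi_\lambda(\Lambda_{\mathbf i})^2e_{\mathbf i}(t)e_{\mathbf i}(t').$$
By (F), $|\chi_\lambda(x)|\le Cx/(x+\lambda)$. Hence $\Psi(t,t')=\langle O\phi_\lambda(t),O\phi_\lambda(t')\rangle$ for a deterministic operator $O$ with $\|O\|\le C$. By (3),
$$|\Psi|\le Cd_r,\qquad\int\Psi(t,t')^2dt'\le Cd_r.\tag{12}$$

Two blocks on one curve determine a *pattern*. This is the bijection $\pi:A\to A'$ between subsets of $\{1,\dots,r\}$ such that the shared sites are $S_\alpha=S'_{\pi(\alpha)}$, $\alpha\in A$. Write $q=|A|$. Let $U_\pi$ be the average of
$$H_\pi=\operatorname{Cov}(Y_S,Y_{S'}\mid\mathcal T)\,\Psi(t_S,t_{S'})$$
over the $n(m)_{2r-q}$ pairs with pattern $\pi$. The covariances are bounded by (M). Independence across curves gives
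$$\hat V=\frac1n\sum_\pi\frac{(m)_{2r-q}}{(m)_r^2}\,U_\pi,\tag{13}$$
where patterns with $2r-q>m$ have weight zero.

*The means.* We have $\mathbb EH_\pi=\mathbb E\,\mathcal B_\pi(F_q,F_q)$, where
$$\mathcal B_\pi(F,F')=\int F(u,w)F'(u,w')\Psi(t,t')\,du\,dw\,dw'.$$
Here $u$ is indexed by $A$, we set $t_\alpha=t'_{\pi(\alpha)}=u_\alpha$, and $w,w'$ fill the other positions. By (3),
$$|\mathcal B_\pi(F,F')|\le Cd_q\|F\|_{L^2}\|F'\|_{L^2}.\tag{14}$$
There are $\binom rq$ identity patterns of size $q$, and their means sum to $V_q$. With (14), this proves the stated bounds on $V_q$.

We claim that every other pattern has $\mathbb EH_\pi=o(d_q)$. The form $\mathcal B_\pi$ depends only on the projections of $F(u,\cdot)$ and $F'(u,\cdot)$ onto the closed span of the $e_{\mathbf j}$. By (14), density and dominated convergence, it therefore suffices to treat
$$F=\Big(\bigotimes_{\alpha\in A}f_\alpha\Big)\otimes e_{\mathbf j},\qquad F'=\Big(\bigotimes_{\alpha\in A}f'_\alpha\Big)\otimes e_{\mathbf j'},$$
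with fixed bounded $f_\alpha,f'_\alpha$. For these,
$$\mathcal B_\pi(F,F')=\sum_{\mathbf i:\ \mathbf i_{A^c}=\mathbf j,\ \mathbf i_{A'^c}=\mathbf j'}\chi_\lambda(\Lambda_{\mathbf i})^2\prod_{\alpha\in A}\langle f_\alpha f'_\alpha e_{i_\alpha},e_{i_{\pi(\alpha)}}\rangle_{L^2}.$$

- If $A\ne A'$, at most $q-1$ indices are free, so the sum is $O(d_{q-1})$.
- If $A=A'$, choose $\alpha$ with $\pi(\alpha)\ne\alpha$, and bound the other inner products by constants. Bessel's inequality in the index $i_{\pi(\alpha)}$ gives $\sum_{\mathbf i}\chi_\lambda(\Lambda_{\mathbf i})^2\langle f_\alpha f'_\alpha e_{i_\alpha},e_{i_{\pi(\alpha)}}\rangle^2\le Cd_{q-1}$, with the same range of summation. By Cauchy–Schwarz, the original sum is $O(\sqrt{d_qd_{q-1}})$.

Since $d_{q-1}=o(d_q)$, the claim follows.

The weights in (13) satisfy
$$\frac{(m)_{2r-q}}{(m)_r^2}=\frac1{(m)_q}\cdot\frac{(m-r)_{r-q}}{(m-q)_{r-q}}.$$
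The last factor equals $1$ for $q=r$. For $q<r$ it is $1+O(1/m)$, and replacing it by $1$ costs
$$O\Big(\frac{d_q}{nm^{q+1}}\Big)=o\Big(\frac{d_{q+1}}{nm^{q+1}}\Big)=o(\delta),$$
even when $m$ is bounded. Thus $\mathbb E\hat V=\sum_qV_q/(n(m)_q)+o(\delta)$.

*The fluctuations.* Two summands of $U_\pi$ are independent unless they share a site. For $l=1,2$, the fraction of pairs of summands sharing at least $l$ sites is $O(1/(nm^l))$. Also $\delta\le1$ implies $nm\ge\lambda^{-1/\beta}$, so $L^{r-1}/\sqrt{nm}\to0$.

For $q\ge1$, (12) gives $\operatorname{Var}U_\pi\le Cd_r^2/(nm)$. The corresponding term of (13) has standard deviation at most
$$Cd_r(nm)^{-3/2}\le C\delta L^{r-1}/\sqrt{nm}=o(\delta).$$

It remains to treat $q=0$. If $\tau=0$ this term vanishes, so assume $\tau>0$. Then $1/n\le Cv$. Let
$$\bar H(t)=\int H_\emptyset(t,t')\,dt'=\mathbb E\big[F_0(t)\,(\chi_\lambda(T)^2F_0)(t)\big].$$
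Then $\|\bar H\|_{L^1}\le C\tau$, and $\|\bar H\|_\infty\le C\sqrt{d_r}$ by (12). Hence $\|\bar H\|_{L^2}^2\le C\sqrt{d_r}\le Cd_1$.

Two summands sharing exactly one site have covariance at most $\|\bar H\|_{L^2}^2$, by conditioning on that point and applying Jensen's inequality. Any two summands have covariance at most $\mathbb EH_\emptyset^2\le Cd_r$. Therefore
$$\frac{\operatorname{Var}U_\emptyset}{n^2}\le\frac C{n^2}\Big(\frac{d_1}{nm}+\frac{d_r}{nm^2}\Big)\le\frac{C\delta}{n^2}+\frac{C\delta}n\cdot\frac{L^{r-1}}{nm}=o(v^2).\qquad∎$$

## 7. Proofs of the main results

**Proof of Theorem 1.** Proposition 10 and (2) give $R\le B^2+Cv$. Since $\mathbb E[\xi\mid\mathcal T]=0$, the conditional mean squared $L^2$ norm of $\chi_\lambda(T)\mu-\mu+g_\lambda(T)\xi$ is exactly $B^2+\hat V$. Proposition 9 and Cauchy–Schwarz give
$$\mathbb E|\mathrm{MSE}-B^2-\hat V|\le2\sqrt{(B^2+Cv)\,o(v)}+o(v)=o(B^2+v).$$
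Proposition 10 now proves the additive statement.

It remains to bound the $V_q$ below in the nondegenerate case. By (M), (F) and dominated convergence, $V_0=\mathbb E\|\chi_\lambda(T)F_0\|_{L^2}^2\to\tau$. Since $\chi_\lambda\ge1/2$ on $[C\lambda,1]$, for $q\ge1$ and any fixed $\mathbf j$,
$$V_q\ge\frac14\int c_{q,\mathbf j}(u)\sum_{\Lambda_{\mathbf i}\ge C\lambda/\Lambda_{\mathbf j}}e_{\mathbf i}(u)^2\,du.\tag{15}$$

In the first nondegenerate case, keep only the coefficient of $\varepsilon_1\cdots\varepsilon_q$ in $F_q$. This gives
$$c_{q,\mathbf j}\ge\sigma^{2q}\,\mathbb E\langle X^{\otimes(r-q)},e_{\mathbf j}\rangle^2,$$
which is a positive constant for a suitable $\mathbf j=(j,\dots,j)$. Then (1) gives $V_q\ge cd_q$. For $q=r$ this uses only $\sigma>0$.

In the second case, $\sum_{\mathbf j}\int c_{q,\mathbf j}\ge\tau>0$, so some $c_{q,\mathbf j}$ is nonzero. Apply Lemma 5 to the measures with masses $e_j(u_\alpha)^2$ at $\lambda_j^{-1/\beta}$. For a.e. $u$, the sum in (15) divided by $d_q$ has positive lower limit. Fatou's lemma gives $V_q\ge cd_q$.

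In both cases (2) yields $R\asymp B^2+v$. ∎

**Proof of Corollary 2.** By Theorem 1,
$$R-R_{\rm DL}\asymp\frac{\lambda^{-1/\beta}}{nm}\sum_{q=2}^r(L/m)^{q-1}.$$
If $L/m\to0$, this is $o(\delta)$. If $L/m\ge c$ along a subsequence, it has order $\delta$ there. On that subsequence $1/n=o(\delta)$, so $R\asymp\delta$ and $R_{\rm DL}/R\not\to1$. For fixed $m$, the two variances have orders $d_r/n$ and $d_1/n$. ∎

**Proof of Theorem 3.** For fixed $m$, the growth condition in (a) is just $\delta\to0$. Since $\sigma>0$, we have $V_r/(n(m)_r)\asymp\delta\asymp v$, even if $X\equiv0$. So $\delta\to0$ implies $\mathrm{MSE}/R\to1$ in $L^1$ and $R\asymp B^2+\delta\to0$.

For the converse, condition on the design and the curves. Then $\hat\mu-\mu$ is a multilinear polynomial in the errors. Its degree-$r$ part is the estimator obtained when $X\equiv0$. By orthogonality, $\mathrm{MSE}\ge\mathrm{MSE}^0(\lambda)$, where $\mathrm{MSE}^0$ is the conditional risk for $X\equiv0$.

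Let $P_{\rm sym}$ be the projection onto symmetric tensors; it commutes with $\hat T$. Products of errors over distinct sets of sites are orthogonal, so
$$\mathrm{MSE}^0(\lambda)=\frac{\sigma^{2r}}{n\binom mr}\operatorname{tr}\big[T\,P_{\rm sym}\hat T(\hat T+\lambda)^{-2}\big].$$
This is nonincreasing in $\lambda$.

Suppose $\mathrm{MSE}\to0$ in probability while $\delta\ge c$ along a subsequence. Choose $\epsilon_n\to0$ with $\epsilon_n\ge n^{-1/2}$ and $\mathbb P(\mathrm{MSE}>\epsilon_n^2)\to0$. As a function of $\lambda\in(0,1]$, $\delta$ is continuous and decreasing, with value $1/(nm)$ at $1$. Hence for large $n$ in the subsequence there is $\lambda'\ge\lambda$ with $\delta(\lambda')=\epsilon_n$. Also $\lambda'\to0$, because $n\epsilon_n\to\infty$.

The first part of the proof, applied with $X\equiv0$ at $\lambda'$, gives
$$\mathrm{MSE}\ge\mathrm{MSE}^0(\lambda')\ge c'\epsilon_n$$
with probability tending to one. This contradicts the choice of $\epsilon_n$. ∎

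**Proof of Theorem 4.** We showed $V_0\to\tau$ above. For $q\ge1$ and $f\in L^1(\rho^{\otimes q})$, put
$$G_f(y)=\sum_{\mathbf i\in\mathbb N^q:\ \Lambda_{\mathbf i}\ge y^{-\beta}}\int fe_{\mathbf i}^2 .$$
By (K) and Lemma 5, $|G_f(y)|\le C\|f\|_{L^1}\,y\log^{q-1}(ey)$ for $y\ge1$. For tensor products of bounded nonnegative functions, Lemma 5 also gives
$$\frac{G_f(y)}{y\log^{q-1}y}\to\frac1{(q-1)!}\int f\varpi^{\otimes q}.$$
By linearity and density, this limit holds for all $f\in L^1$.

Fix $\mathbf j$, and take $f=c_{q,\mathbf j}$ and $y_*=(\Lambda_{\mathbf j}/\lambda)^{1/\beta}$. The $\mathbf j$-th summand of $V_q/\binom rq$ is $\int\chi(y^{-\beta})^2\,dG_f(y_*y)$. After division by
$$y_*\log^{q-1}y_*\sim\Lambda_{\mathbf j}^{1/\beta}\beta^{1-q}d_q,$$
the integrating measure converges weakly on bounded intervals to Lebesgue measure times $\int f\varpi^{\otimes q}/(q-1)!$.

The integrand extends continuously to $[0,\infty)$ and is $O(\min(1,y^{-2\beta}))$. The uniform bound on $G_f$ therefore controls the tails. This proves the stated limit for each $\mathbf j$.

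Finally, the $\mathbf j$-th summand is at most $Cd_q\|c_{q,\mathbf j}\|_{L^1}$, and $\sum_{\mathbf j}\|c_{q,\mathbf j}\|_{L^1}\le\mathbb E\|F_q\|_{L^2}^2<\infty$. Dominated convergence in $\mathbf j$ completes the proof. ∎
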